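\documentclass[12pt]{article}
\usepackage[american]{babel}
\usepackage{amsfonts,latexsym,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\small

\title{\bf Inclusions for the second projection body beyond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Saroglou showed that a symmetric convex body $K\subseteq\R^3$ of volume 1 satisfies $\Pi^2K\supseteq 6K$, and that
$\Pi^2K\subseteq 8K$ if $K$ is a zonoid. We extend both inclusions to higher dimensions. The conjectured sharp inclusion
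$\Pi^2K\subseteq 2^dK$ is proved in every dimension for all Voronoi cells of lattices, hence for all space-tiling zonotopes.
For an arbitrary zonoid in $\R^4$ we prove $\Pi^2K\subseteq 17K$, and we reach the optimal constant 16 for sums of at most eight segments.
The lower inclusion is settled completely: using the recent solution of Petty's conjecture, we find its sharp form, with the equality
cases, in all dimensions and without any symmetry assumption.
\end{abstract}

\section{Introduction}
\hspace*{1em}Throughout, $K$ is a convex body in $\R^d$, $d\geq 3$, with volume $V(K)=V_d(K)$ and support function
$h_K(u)=\max_{x\in K}\langle x,u\rangle$. We write $K|E$ for the orthogonal projection of $K$ onto a subspace $E$, $\omega_d$ for the volume of
the Euclidean unit ball, and $[n]$ for $\{1,\dots,n\}$. Symmetric bodies are centered at the origin, unless they arise as sections.
A \emph{zonotope} is a finite Minkowski sum of segments, and a \emph{zonoid} is a Hausdorff limit of zonotopes.
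The \emph{projection body} of $K$ is the zonoid $\Pi K$ given by
$$h_{\Pi K}(u)=V_{d-1}(K|u^{\bot})\ ,\quad u\in S^{d-1}\ ,$$
and $\Pi^2K=\Pi(\Pi K)$. General references are \cite{Sch1} \cite{G}.

Much of the interest in $\Pi^2$ comes from the extremal problems for the affine invariant
$$P(K)=\frac{V(\Pi K)}{V(K)^{d-1}}\ .$$
The minimization problem, Petty's conjecture, was solved in two preprints of 2026: by Chen, Feng, Li, Xi and Xu \cite{CFLXX} in dimension three,
and by OpenAI \cite{OA1} in all higher dimensions.

\begin{oldtheorem}\label{petty}
For every convex body $K$ in $\R^d$, $d\geq 3$, one has $P(K)\geq\omega_{d-1}^d\omega_d^{2-d}$. Equality holds exactly for ellipsoids.
\end{oldtheorem}

Less is known about the maximum. Call $K$ a \emph{Weil body} if it is a linear image of a product of segments and symmetric planar bodies.
These bodies satisfy $\Pi^2K=2^dV(K)^{d-2}K$ and $P(K)=2^d$, and Weil \cite{W} proved that every polytope homothetic to its second projection body is
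one of them. Schneider \cite{Sch2} expected $P(K)\leq 2^d$ for all symmetric bodies. Brannen \cite{Br1} \cite{Br2} refuted this, but conjectured that the bound
survives for zonoids. Saroglou \cite{Sa1} confirmed it for $d=3$, and Henk \cite{He} showed that $P=2^d$ for zonotopes with $d+1$ generators.
For general zonoids with $d\geq 4$, the best estimate we are aware of is
\begin{equation}\label{lyz}
P(K)\leq 2^d\big(d^d/d!\big)^{1/2}\ ,
\end{equation}
proved by Lutwak, Yang and Zhang \cite{LYZ} for all symmetric bodies. For recent work on the non-symmetric case, see \cite{CFLXX} \cite{FHLX} \cite{OA2}.

In \cite{Sa2}, Saroglou proposed a pointwise version of these questions.

\begin{problem}\label{problem}
For a given class of convex bodies of volume 1 in $\R^d$, find the best constants $a,b>0$ for which $bK\subseteq\Pi^2K\subseteq aK$ throughout the class.
\end{problem}

Such inclusions imply $b\leq P(K)\leq a$ (see Section 2). The main results of \cite{Sa2} are the following two sharp inclusions.

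\begin{oldtheorem}\label{saroglou}
If $K$ is a zonoid in $\R^3$, then $\Pi^2K\subseteq 8V(K)K$. If $K$ is a symmetric convex body in $\R^3$, then $\Pi^2K\supseteq 6V(K)K$.
\end{oldtheorem}

\begin{conjecture}[{\cite[Conjecture 1.3]{Sa2}}]\label{conj}
Every zonoid $K$ in $\R^d$ satisfies $\Pi^2K\subseteq 2^dV(K)^{d-2}K$, and the two sides coincide only for Weil bodies.
\end{conjecture}

We begin with the upper inclusion. By a \emph{Voronoi polytope} we mean an invertible linear image of the Voronoi cell
\begin{equation}\label{cell}
\big\{x\in\R^d:\ \langle x,t\rangle\leq |t|^2/2\ \textnormal{ for all } t\in\Lambda\big\}
\end{equation}
of a full-rank lattice $\Lambda$. By a theorem of Erdahl \cite{Er}, every zonotope that tiles $\R^d$ by translations is a Voronoi polytope.
Examples of such zonotopes are all graphical and cographical zonotopes, with arbitrary edge lengths, and all zonotopes with $d+1$ generators
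(see \cite{McM}). Many Voronoi polytopes, such as the 24-cell, are not zonoids.

\begin{theorem}\label{thm-voronoi}
Let $K$ be a Voronoi polytope in $\R^d$. Then
$$\Pi^2K\subseteq 2^dV(K)^{d-2}K\ ,$$
with equality if and only if $K$ is a Weil body. In particular, Conjecture \ref{conj} holds for all space-tiling zonotopes.
Moreover, $P(K)\leq 2^d$. For the cell \textnormal{(\ref{cell})}, one has $P(K)=2^d$ if and only if any $d$ linearly independent
lattice vectors that define facets form a basis of $\Lambda$.
\end{theorem}

In dimension four we can treat all zonoids, at the price of a factor $17/16$.

\begin{theorem}\label{thm-four}
Let $K$ be a zonoid in $\R^4$. Then
$$\Pi^2K\subseteq 17\,V(K)^2K\ .$$
The constant 17 can be replaced by the optimal constant 16 if $K$ is a sum of at most eight segments, or the sum of two segments and a
zonoid contained in a hyperplane.
\end{theorem}

We do not prove Conjecture \ref{conj} in full: for general zonoids it remains open in every dimension $d\geq 4$.
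Remarks \ref{rem-gap} and \ref{rem-planes} describe two obstacles. For the lower inclusion the answer is complete.

\begin{theorem}\label{thm-lower}
Every convex body $K$ in $\R^d$ satisfies
$$\Pi^2K\supseteq c_d\,V(K)^{d-2}(K-K)\ ,\qquad c_d=\frac{d^{d-2}}{(d-1)^{d-1}}\,\omega_{d-2}^{d-1}\omega_{d-1}^{3-d}\ .$$
The support functions of the two sides agree at $u\in S^{d-1}$ if and only if $K$ is a cone, or the union of two cones on opposite sides of a
common base, where the base is parallel to $u^{\bot}$ and is an ellipsoid (if $d\geq4$) or centrally symmetric (if $d=3$).
\end{theorem}

Since $c_3=3$, this contains the second half of Theorem \ref{saroglou}. Note that for $d=3$ the base of an extremal body need not be
circular, contrary to the statement in \cite{Sa2}. Theorem \ref{thm-lower} is the case $k=d-1$ of a sharp estimate for projections of $\Pi K$ of
any dimension. (Lower bounds for such projections in terms of $V(K)$ alone were studied in \cite{GKV}.)

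\begin{theorem}\label{thm-k}
Let $K$ be a convex body in $\R^d$ and let $E$ be a subspace of dimension $k$, where $2\leq k\leq d-1$. Then
$$V_k(\Pi K|E)\geq \omega_{k-1}^k\omega_k^{2-k}\Big(\frac dk\Big)^k\binom dk^{-1}V(K)^{k-1}\,V_{d-k}(K|E^{\bot})\ ,$$
and the constant is best possible.
\end{theorem}

The last two theorems are deduced from Theorem \ref{petty} by a short slicing argument. This dependence cannot be avoided, since
Theorem \ref{thm-lower} for cones is Petty's inequality in dimension $d-1$. Theorems \ref{thm-voronoi} and \ref{thm-four} do not use Theorem \ref{petty}.

Let us compare these results with what was known.\\
Upper inclusion:
\begin{itemize}
\item Theorem \ref{thm-voronoi} gives the sharp inclusion, and with it Schneider's bound $2^d$, in every dimension and on a class much larger than that of \cite{He}.
\item For zonoids in $\R^4$, Theorem \ref{thm-four} gives $16\leq\max P\leq 17$, whereas (\ref{lyz}) gives $52.25\ldots$\,.
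There are symmetric bodies in $\R^4$ with $P=18$ \cite{He}, so no zonoid solves Schneider's problem in $\R^4$.
\end{itemize}
Lower inclusion:
\begin{itemize}
\item For symmetric bodies, the best constant in Problem \ref{problem} is $b=2c_d$ in every dimension. For $d\geq4$, the corresponding inequality was known for bodies of
revolution in the direction of the axis \cite[Lemma 5.6]{Sa2}.
\item Lemma \ref{lem-sections} proves the estimate by parallel sections proposed in \cite[Conjecture 1.7]{Sa2}, when that conjecture is read with the
same direction on both sides.
\end{itemize}

\section{Auxiliary facts}
\hspace*{1em}Let $S_L$ be the surface area measure of a convex body $L$ in $\R^d$. We use Minkowski's inequality for the mixed volume,
\begin{equation}\label{mink}
V(K,L):=\frac1d\int_{S^{d-1}}h_K\,dS_L\geq V(K)^{1/d}V(L)^{(d-1)/d}\ ,
\end{equation}
in which equality holds exactly for homothetic bodies, and Cauchy's formula
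$h_{\Pi K}(u)=\frac12\int|\langle u,v\rangle|\,dS_K(v)$. The latter and Fubini's theorem give $V(\Pi K)=V(\Pi^2K,K)$. Consequently,
$\Pi^2K\subseteq aV(K)^{d-2}K$ implies $P(K)\leq a$, and likewise for the reverse inclusion.

The next two lemmas are classical. The first consists of Hlawka-type inequalities (see \cite{Dj}), and the second is a hypermetric inequality on
the line (see \cite{DL}). We include the short proofs.

\begin{lemma}\label{lem-hlawka}
Let $a_1,\dots,a_N$ be real numbers with sum zero, $N\geq3$. Then
\begin{equation}\label{hl1}
\sum_{j<k}|a_j+a_k|\leq (N-2)\sum_j|a_j|\ ,
\end{equation}
\begin{equation}\label{hl2}
\sum_{j<N}|a_j+a_N|\leq\sum_{j<N}|a_j|+(N-3)|a_N|\ .
\end{equation}
In particular ($N=4$), for all real $a,b,c$,
\begin{equation}\label{hl3}
|a+b|+|b+c|+|c+a|\leq|a|+|b|+|c|+|a+b+c|\ .
\end{equation}
\end{lemma}
Proof. The vector $(a_1,\dots,a_N)$ is a non-negative combination of vectors $e_i-e_j$ with $a_i>0>a_j$. The left-hand sides are seminorms, and the right-hand
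sides are additive along this combination. So it is enough to consider the vectors $e_i-e_j$, for which (\ref{hl1}) and (\ref{hl2}) are equalities. $\Box$

\begin{lemma}\label{lem-hyper}
For real numbers $\xi_1,\xi_2,\xi_3,\eta_1,\eta_2,\eta_3$,
$$\sum_{i<j}\big(|\xi_i-\xi_j|+|\eta_i-\eta_j|\big)\leq\sum_{i,j}|\xi_i-\eta_j|-\Big|\sum_i\xi_i-\sum_i\eta_i\Big|\ .$$
\end{lemma}
Proof. Let $a(t)$ and $b(t)$ be the numbers of the $\xi_i$ and of the $\eta_i$, respectively, that exceed $t$. Counting the pairs separated by $t$, we see that
$\sum_{i,j}|\xi_i-\eta_j|$ minus the left-hand side equals
$$\int_{\R}\big[a(3-b)+b(3-a)-a(3-a)-b(3-b)\big]\,dt=\int_{\R}(a-b)^2\,dt\ .$$
Since $a-b$ takes integer values, this is at least $|\int(a-b)\,dt|=|\sum\xi_i-\sum\eta_i|$. $\Box$
\\

For $A\subseteq[6]$, let $\one_A\in\R^6$ be the indicator vector of $A$. Call a skew-symmetric bilinear form $D$ on $\R^6$ \emph{balanced} if
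$D(\one_{[6]},\cdot)=0$, and put $D_{ij}=D(e_i,e_j)$. If $\{A,B,C\}$ is a partition of $[6]$, then $|D(\one_A,\one_B)|$ does not depend on the order of the blocks.
We define $X$, $Y$, $W$ to be the sums of this number over the unordered partitions with block sizes
$$(1,1,4)\ \textnormal{ for } X\ ,\qquad (1,2,3)\ \textnormal{ for } Y\ ,\qquad (2,2,2)\ \textnormal{ for } W\ .$$
Thus $X=\sum_{i<j}|D_{ij}|$ and $Y=\sum_iY_i$, where $Y_i$ is the sum of $|D_{ij}+D_{ik}|$ over the ten pairs $\{j,k\}\subseteq[6]\setminus\{i\}$.

\begin{lemma}\label{lem-form}
Let $D$ be a balanced form.\\
(i) $Y\leq 6X$ and $Y\leq 6W$.\\
(ii) If $D_{i6}=0$ for all $i$, then $Y\leq 4X+W$.\\
(iii) If $D_{ij}=0$ for all $i,j\leq4$, then $Y\leq 4X+W$.
\end{lemma}
Proof. (i) For fixed $i$, the five numbers $D_{ij}$, $j\neq i$, have sum zero. By (\ref{hl1}), $Y_i\leq3\sum_j|D_{ij}|$, so $Y\leq6X$.
Next, fix a pair $A$, and let $W_A$ be the sum of the three terms of $W$ whose partition contains $A$. The four numbers $c_i=D(e_i,\one_A)$, $i\notin A$,
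have sum zero, and hence
$$2|c_i|=\Big|\sum_{j\notin A\cup\{i\}}(c_i+c_j)\Big|\leq W_A\ .$$
Summing over $i$ and $A$, we get $Y\leq2\sum_AW_A=6W$.

(ii) Here $Y_6=0$. For $i\leq5$, the pairs containing 6 contribute $\sum_j|D_{ij}|$ to $Y_i$. Each of the other six pairs $B$ contributes
$|D(e_i,\one_B)|=|D(\one_{\{i,6\}},\one_B)|$, for a total of $2W_{\{i,6\}}$. Therefore $Y=2X+2W$. By (i), $W\leq2X$, and so $Y\leq4X+W$.

(iii) Put $a_j=D_{j6}$ for $j\leq5$. These numbers have sum zero, and $D_{5j}=a_j$ for $j\leq4$. Set
$$\alpha=\sum_{j\leq4}|a_j|\ ,\qquad\beta=\sum_{j<k\leq4}|a_j+a_k|\ ,\qquad\gamma=\sum_{j\leq4}|a_j+a_5|\ .$$
Then $X=2\alpha+|a_5|$, $Y_i=6|a_i|$ for $i\leq4$, and $Y_5=Y_6=\beta+\gamma$. The partitions containing $\{5,6\}$ contribute nothing to $W$. Any other
partition into pairs contains exactly one pair $\{j,k\}\subseteq[4]$ and contributes $|a_j+a_k|$. Each such pair occurs twice, so $W=2\beta$. Hence
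$$Y-4X-W=2(\gamma-\alpha-2|a_5|)\ ,$$
which is non-positive by (\ref{hl2}). $\Box$
\\

Finally, we recall Berwald's inequality \cite{Ber}. Let $f\not\equiv0$ be a non-negative concave function on a convex body $\Omega\subseteq\R^m$, and let $0<p<q$. Then
\begin{equation}\label{berwald}
\left(\binom{m+q}{m}\frac1{V_m(\Omega)}\int_\Omega f^q\right)^{1/q}\leq\left(\binom{m+p}{m}\frac1{V_m(\Omega)}\int_\Omega f^p\right)^{1/p}\ ,
\end{equation}
with equality if and only if the closure of the region under the graph of $f$ is a cone with base $\Omega$.

\section{Formulas for the second projection body}
\hspace*{1em}Consider a zonotope $Z=\sum_{i=1}^n[-x_i,x_i]$ in $\R^d$. For $I\subseteq[n]$, let $x_I$ be the list of the $x_i$, $i\in I$. The following formulas
are standard \cite[Section 5.3]{Sch1}:
\begin{equation}\label{zon}
h_Z(u)=\sum_i|\langle x_i,u\rangle|\ ,\quad V(Z)=2^d\sum_{|I|=d}|\det x_I|\ ,\quad h_{\Pi Z}(u)=2^{d-1}\sum_{|J|=d-1}|\det(x_J,u)|\ .
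\end{equation}
Define the vector $\nu(x_J)$ by $\langle\nu(x_J),u\rangle=\det(x_J,u)$. Then $\Pi Z$ is the zonotope with generators $2^{d-1}\nu(x_J)$, and a second application of
(\ref{zon}) gives
\begin{equation}\label{second}
h_{\Pi^2Z}(u)=2^{d(d-1)}\sum_{\{J_1,\dots,J_{d-1}\}}\big|\det\big(\nu(x_{J_1}),\dots,\nu(x_{J_{d-1}}),u\big)\big|\ .
\end{equation}

Now let $d=4$. Following the polarization method of \cite{Sa1} \cite{Sa2}, for $y=(y_1,\dots,y_9)\in(\R^4)^9$ and $u\in\R^4$ we put
$$T(y;u)=\sum_{\{A,B,C\}}\big|\det\big(\nu(y_A),\nu(y_B),\nu(y_C),u\big)\big|\ ,\qquad
S(y;u)=\sum_{(A,B,\{k\})}|\det y_A|\,|\det y_B|\,|\langle y_k,u\rangle|\ .$$
The first sum runs over the 280 unordered partitions of $[9]$ into three triples, and the second over the 630 ordered partitions of $[9]$ with $|A|=|B|=4$.
Since $280\cdot(3!)^4=630\cdot(4!)^2=9!$, formulas (\ref{zon}) and (\ref{second}) become
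\begin{equation}\label{polar}
\begin{split}
h_{\Pi^2Z}(u)&=\frac{2^{12}}{9!}\sum_{i_1,\dots,i_9\in[n]}T(x_{i_1},\dots,x_{i_9};u)\ ,\\
16\,V(Z)^2h_Z(u)&=\frac{2^{12}}{9!}\sum_{i_1,\dots,i_9\in[n]}S(x_{i_1},\dots,x_{i_9};u)\ .
\end{split}
\end{equation}
The functions $T$ and $S$ are continuous and symmetric in $y_1,\dots,y_9$, and they are seminorms in each variable. If $\phi\in GL_4$, the substitution $y_i\mapsto\phi y_i$,
$u\mapsto\phi^{-t}u$ multiplies both by $(\det\phi)^2$.

We also need a formula for general convex bodies. Let $E$ be a $k$-dimensional subspace of $\R^d$, and put $\Omega=K|E^{\bot}$. For $y\in\Omega$, let
$K_y=(K-y)\cap E$, and let $\Pi_EK_y$ be the projection body of $K_y$ within $E$. If $v\in E$ is a unit vector, then the section of $K|v^{\bot}$ over $y$ is
a translate of $K_y|v^{\bot}$. By Fubini's theorem,
\begin{equation}\label{slice}
h_{\Pi K|E}(v)=h_{\Pi K}(v)=\int_\Omega h_{\Pi_EK_y}(v)\,dy\ ,\quad v\in E\ .
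\end{equation}

\section{Upper inclusions}
\hspace*{1em}For a Voronoi cell the relevant determinants are integers, so they are bounded by their squares, and the sum of the squares can be computed exactly.
This exact sum is the count behind the self-intersection of the tropical theta divisor of \cite{MZ}. The position of the centroids of the facets, on which
it rests, is classical; Novaga and Song \cite{NS} recently used it to bound the projections of a Voronoi cell.
\\
\\
Proof of Theorem \ref{thm-voronoi}:\\
The assertions are invariant under linear maps, because $\Pi(\phi K)=|\det\phi|\,\phi^{-t}\Pi K$. We may therefore take $K$ to be the cell (\ref{cell})
of a lattice $\Lambda$ of determinant 1, so that $V(K)=1$. Let $\pm F_1,\dots,\pm F_n$ be the facets of $K$, let $\pm t_1,\dots,\pm t_n\in\Lambda$ be the vectors
that define them, and put $\lambda_j=V_{d-1}(F_j)/|t_j|$. By Cauchy's formula,
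\begin{equation}\label{pivor}
\Pi K=\sum_{j=1}^n[-\lambda_jt_j,\lambda_jt_j]\ .
\end{equation}
The facet $F_j=K\cap(K+t_j)$ is invariant under $x\mapsto t_j-x$, so its centroid is $t_j/2$. If $N(x)$ denotes the outer unit normal, the divergence theorem gives
$$\textnormal{Id}=\int_{\textnormal{bd}(K)}x\otimes N(x)\,dx=\sum_{j=1}^n\lambda_j\,t_j\otimes t_j\ .$$
Write $\lambda_J=\prod_{j\in J}\lambda_j$. Apply the Cauchy--Binet formula to $\det(\textnormal{Id})=1$ and to $\det(\textnormal{Id}+u\otimes u)=1+|u|^2$. We obtain
\begin{equation}\label{cb}
\sum_{|I|=d}\lambda_I(\det t_I)^2=1\ ,\qquad\sum_{|J|=d-1}\lambda_J\det(t_J,u)^2=|u|^2\ ,\quad u\in\R^d\ .
\end{equation}
Now let $u\in\Lambda$. Every $\det(t_J,u)$ is then an integer, so (\ref{zon}), (\ref{pivor}) and (\ref{cb}) yield
$$h_{\Pi^2K}(u)=2^{d-1}\sum_J\lambda_J|\det(t_J,u)|\leq2^{d-1}\sum_J\lambda_J\det(t_J,u)^2=2^d\,\frac{|u|^2}2\ .$$
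Thus every point of $2^{-d}\Pi^2K$ satisfies all the inequalities in (\ref{cell}), which proves the inclusion. If the two bodies are equal, then $K$ is a Weil body
by Weil's theorem, and the converse was recalled in the Introduction.

In the same way,
$$P(K)=2^d\sum_I\lambda_I|\det t_I|\leq2^d\sum_I\lambda_I(\det t_I)^2=2^d\ .$$
Since all $\lambda_I$ are positive, equality holds exactly when $\det t_I\in\{0,\pm1\}$ for every $I$. $\Box$
\\

We turn to $\R^4$. By (\ref{polar}), we have to compare $T$ with $S$. The argument of \cite{Sa2} uses convexity to move the generators. We move the direction $u$ instead,
which reduces the question to one about six points in $\R^3$. We say that $(y;u)$ is in \emph{normal position} if $(y_7,y_8,y_9,u)=(e_1,e_2,e_3,e_4)$.

\begin{lemma}\label{lem-normal}
Let $c>0$, and let $\mathcal Y\subseteq(\R^4)^9$ be invariant under $GL_4$ and under permutations of the nine vectors. If $T(y;u)\leq cS(y;u)$ whenever $y\in\mathcal Y$ and
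$(y;u)$ is in normal position, then the same inequality holds for all $y\in\mathcal Y$ and $u\in\R^4$.
\end{lemma}
Proof. Fix $y\in\mathcal Y$. If the $y_i$ lie in a hyperplane, then all vectors $\nu(y_A)$ are orthogonal to it, and $T=0$. Otherwise, the hyperplanes $y_i^{\bot}$, $y_i\neq0$,
divide $\R^4$ into pointed polyhedral cones. On each cone $S(y;\cdot)$ is linear and $T(y;\cdot)$ is sublinear, so we need only consider vectors $u$ that span an extreme ray.
Such a vector is orthogonal to three linearly independent $y_i$. A permutation, a linear map and a rescaling of $u$ now bring $(y;u)$ to normal position. $\Box$
\\

To points $p_1,\dots,p_6\in\R^3$ we attach the balanced form
\begin{equation}\label{form}
D(v,w)=\det\big(p_i,\,1,\,v_i,\,w_i\big)_{i=1}^6\ ,\quad v,w\in\R^6\ ,
\end{equation}
where the displayed vectors are the rows of a $6\times6$ matrix. For a pair $A=\{j,k\}$ put $p_A=p_j-p_k$, and for a triple $B=\{j,k,l\}$ put
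$n_B=(p_k-p_j)\times(p_l-p_j)$. These vectors are defined up to sign, which is all we need. Let $\{A,B,C\}$ be a partition of $[6]$. In the determinant $D(\one_A,\one_B)$,
subtract one row of each block from the other rows of that block. This shows that
\begin{equation}\label{meaning}
|D(\one_A,\one_B)|=\begin{cases}
|\det(p_i,1)_{i\in C}| & \textnormal{if } (|A|,|B|,|C|)=(1,1,4)\ ,\\
|\langle p_A,n_B\rangle| & \textnormal{if } (|A|,|B|,|C|)=(2,3,1)\ ,\\
|\det(p_A,p_B,p_C)| & \textnormal{if } (|A|,|B|,|C|)=(2,2,2)\ .
\end{cases}
\end{equation}

\begin{lemma}\label{lem-main}
Let $(y;u)$ be in normal position, with $y_i=(p_i,1)$ for $i\leq6$, and let $X,Y,W$ be the sums associated with the form \textnormal{(\ref{form})}. Then
$$S\geq4X+2Y\qquad\textnormal{and}\qquad T-S\leq Y-4X-W\ .$$
\end{lemma}
Proof. We denote coordinates in $\R^3$ by superscripts, and we set
$$Q=\sum_{(A,B)}\sum_{r=1}^3|p_A^r\,n_B^r|\ ,$$
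where $(A,B)$ runs over the 60 choices of a pair $A$ and a disjoint triple $B$ in $[6]$. By (\ref{meaning}), $Q\geq Y$.

\emph{Step 1: computation of $S$.} A non-zero term of $S$ has $k\leq6$, and then $\langle y_k,u\rangle=1$. Suppose that one of the two quadruples is $e_1,e_2,e_3,y_j$. The term is then
$|D_{jk}|$, and each pair $\{j,k\}$ arises four times. In all other terms, one quadruple consists of some $e_r$ and a triple $B\subseteq[6]$, and the other consists of the remaining two
basis vectors and a pair $A\subseteq[6]$. The term is then $|p_A^rn_B^r|$, and it arises twice. Hence
\begin{equation}\label{S}
S=4X+2Q\ ,
\end{equation}
which gives the first assertion.

\emph{Step 2: the terms of $T$.} Since $u=e_4$, each term of $T$ is the absolute value of a $3\times3$ determinant, formed by the first three coordinates of the vectors $\nu$.
Up to sign, these coordinates are as follows, where $\{r,s,t\}=\{1,2,3\}$ and $j,k,l\leq6$:
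$$\begin{array}{c|cccc}
\textnormal{triple}&e_1,e_2,e_3\ &\ e_s,e_t,y_j\ &\ e_r,y_j,y_k\ &\ y_j,y_k,y_l\\ \hline
\textnormal{vector}&0&e_r&e_r\times p_{\{j,k\}}&n_{\{j,k,l\}}
\end{array}$$
Thus $T=T_1+T_2$, where $T_1$ collects the 180 partitions in which exactly two of $e_1,e_2,e_3$ lie in the same triple, and $T_2$ collects the 90 partitions that separate all three.

\emph{Step 3: the sum $T_1$.} Since $\det(e_r,e_r\times p,n)=p^rn^r-\langle p,n\rangle$, we have
$$T_1=\sum_{(A,B)}\sum_{r=1}^3\big|\langle p_A,n_B\rangle-p_A^rn_B^r\big|\ .$$
Inequality (\ref{hl3}), applied to the three numbers $p_A^rn_B^r$, gives
\begin{equation}\label{T1}
T_1\leq Q+Y\ .
\end{equation}

\emph{Step 4: the sum $T_2$.} Fix a partition $\{A,B,C\}$ of $[6]$ into pairs, and write $a=p_A$, $b=p_B$, $c=p_C$. Let $\xi_1,\xi_2,\xi_3$ be the monomials $a^rb^sc^t$
for the even permutations $(r,s,t)$ of $(1,2,3)$, and let $\eta_1,\eta_2,\eta_3$ be those for the odd permutations. Then $\det(a,b,c)=\sum\xi_i-\sum\eta_i$.
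Six terms of $T_2$ belong to this partition. They are obtained by permuting $a,b,c$ in
$$\big|\det(e_1\times a,\,e_2\times b,\,e_3\times c)\big|=|a^2b^3c^1-a^3b^1c^2|\ ,$$
so they are the numbers $|\xi_i-\xi_j|$ and $|\eta_i-\eta_j|$, $i<j$. An even and an odd permutation of three letters agree in exactly one place. Therefore the nine differences
$\xi_i-\eta_j$ are the products of the entries of the matrix $(a,b,c)$ with their cofactors:
$$a^r(b\times c)^r\ ,\qquad b^r(c\times a)^r\ ,\qquad c^r(a\times b)^r\ ,\qquad r=1,2,3\ .$$
Apply Lemma \ref{lem-hyper} and sum over the 15 partitions. By (\ref{meaning}), we get
\begin{equation}\label{T2a}
T_2\leq\sum_{|A|=2}\sum_{r=1}^3|p_A^r|\sum_{\{B,C\}}|(p_B\times p_C)^r|\ -\ W\ ,
\end{equation}
where $\{B,C\}$ runs over the three splittings of $[6]\setminus A$ into pairs.

Now fix $A$, and translate the other four points so that they become $0,q_1,q_2,q_3$. Put $m_1=q_2\times q_3$, $m_2=q_3\times q_1$, $m_3=q_1\times q_2$. Up to sign, the three vectors
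$p_B\times p_C$ are the sums $m_i+m_j$, $i<j$, and the four vectors $n_{B'}$ with $B'\cap A=\emptyset$ are $m_1$, $m_2$, $m_3$ and $m_1+m_2+m_3$.
By (\ref{hl3}), the innermost sum in (\ref{T2a}) is at most $\sum_{B'}|n_{B'}^r|$. Hence
\begin{equation}\label{T2}
T_2\leq Q-W\ .
\end{equation}
The second assertion follows from (\ref{S}), (\ref{T1}) and (\ref{T2}). $\Box$

\begin{proposition}\label{prop-TS}
For all $y_1,\dots,y_9,u\in\R^4$, one has $T(y;u)\leq\frac{17}{16}S(y;u)$. If two of the $y_i$ are equal, or if seven of them lie in a hyperplane through the origin, then $T(y;u)\leq S(y;u)$.
\end{proposition}
Proof. By Lemma \ref{lem-normal}, we may assume normal position for both assertions.

For the first one, continuity and homogeneity allow us to take $y_i=(p_i,1)$, $i\leq6$. Lemmas \ref{lem-main} and \ref{lem-form}\,(i) then give
$$16(T-S)\leq16\Big(\frac56Y-4X\Big)=2Y+\frac{34}3Y-64X\leq2Y+4X\leq S\ .$$

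For the second one, we first show that $T\leq S$ whenever one of $y_1,\dots,y_6$ lies in $e_4^{\bot}$, with no further hypothesis. Say $y_6=(z,0)$. As before, we may take $y_i=(p_i,1)$ for $i\leq5$.
For $\varepsilon>0$, replace $y_6$ by $(z,\varepsilon)=\varepsilon(z/\varepsilon,1)$. By Lemma \ref{lem-main} and homogeneity, $T-S$ is then at most the value of $Y-4X-W$ for the form $\varepsilon D$, where $D$ is
given by (\ref{form}) with $p_6=z/\varepsilon$. The form $\varepsilon D$ is the determinant (\ref{form}) with last row $(z,\varepsilon,\varepsilon v_6,\varepsilon w_6)$. As $\varepsilon\to0$, it converges to a balanced form
that does not depend on $v_6$ and $w_6$. Lemma \ref{lem-form}\,(ii) gives $T\leq S$ in the limit.

It remains to consider the case where none of $y_1,\dots,y_6$ lies in $e_4^{\bot}$. We rescale these vectors to the form $(p_i,1)$. If two of the nine vectors were equal, then both are among the first six, say $p_5=p_6$.
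By (\ref{meaning}), $D_{ij}=0$ for $i,j\leq4$, and Lemma \ref{lem-form}\,(iii) applies. If seven of the vectors lie in a hyperplane $H$, then $H\neq e_4^{\bot}$, so $H$ contains at most two of $e_1,e_2,e_3$. Hence five of the points,
say $p_1,\dots,p_5$, are coplanar. Then $D_{i6}=0$ for all $i$, and Lemma \ref{lem-form}\,(ii) applies. In both cases $T\leq S$, by Lemma \ref{lem-main}. $\Box$
\\
\\
Proof of Theorem \ref{thm-four}:\\
For zonotopes, the inclusion with constant 17 follows from (\ref{polar}) and Proposition \ref{prop-TS}. It passes to zonoids by the continuity of $\Pi$ and of the volume.
If there are at most eight generators, then every 9-tuple in (\ref{polar}) contains a repeated vector. If all generators but two lie in a hyperplane $H$, then every 9-tuple contains a repeated vector or seven vectors of $H$.
In either case $T\leq S$ term by term, which gives the constant 16. A zonoid in $H$ is a limit of zonotopes in $H$, so the last assertion follows. The cube shows that 16 cannot be lowered. $\Box$

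\begin{remark}\label{rem-gap}
By Lemma \ref{lem-main}, the constant 16 would follow for all zonoids in $\R^4$ if $Y\leq4X+W$ held for any six points. This is false: the points $(s,0,0)$ and $(0,s,1)$, $s\in\{-1,0,1\}$, have $X=16$, $Y=96$ and $W=28$.
To remove the factor $17/16$ by this method, one would have to use the losses in (\ref{T1}) and (\ref{T2}).
\end{remark}

\begin{remark}\label{rem-planes}
One might try to prove Conjecture \ref{conj} by induction on $k=\dim E$, through the inequality
$$V_k(\Pi Z|E)\leq2^kV(Z)^{k-1}V_{d-k}(Z|E^{\bot})\ .$$
This is an identity for $k=1$ and is the conjectured inclusion for $k=d-1$. However, it fails for $d=4$ and $k=2$. Let $E$ be spanned by $e_3,e_4$, and let $Z$ be the sum of the segments $[-x/2,x/2]$, where $x$ runs over
$$(0,1,0,0),\ (1,0,0,1),\ (-1,1,1,0),\ (2,0,-1,1),\ (1,-1,0,0),\ (0,2,0,1)\ .$$
By (\ref{zon}), $V(Z)=12$ and $V_2(Z|E^{\bot})=21$, while $\Pi Z|E$ is the sum of the segments $[-v,v]$ with $v=(0,10)$, $(7,0)$, $(7,-7)$, $(1,1)$, $(1,-2)$. Its area is $4\cdot254>4\cdot12\cdot21$.
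\end{remark}

\section{Sections and lower bounds}
\hspace*{1em}The proof of the lower inclusion in \cite{Sa2} has two steps: Steiner symmetrization gives an estimate in terms of parallel sections, and Berwald's inequality is then applied. The first step is specific to
two-dimensional projections of $\Pi K$. We replace it by (\ref{slice}) and Theorem \ref{petty}, and we keep the second.

Put $\pi_k=\omega_{k-1}^k\omega_k^{2-k}$, so that $\pi_2=4$. For a planar convex body $B$, the body $\Pi B$ is a rotation of $B-B$. By the Brunn--Minkowski inequality, $P(B)\geq\pi_2$, with equality exactly when $B$ is centrally symmetric.
Call a $k$-dimensional convex body \emph{extremal} if it is an ellipsoid ($k\geq3$) or is centrally symmetric ($k=2$). We keep the notation of (\ref{slice}), and we set
$$f(y)=V_k(K_y)^{1/k}\ ,\quad y\in\Omega\ .$$
This function is concave by Brunn's theorem, and $\int_\Omega f^k=V(K)$.

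\begin{lemma}\label{lem-sections}
For $2\leq k\leq d-1$,
$$V_k(\Pi K|E)\geq\pi_k\left(\int_\Omega f^{k-1}\right)^k\ .$$
Equality holds if and only if the sections $K_y$, for $y$ in the relative interior of $\Omega$, are extremal and pairwise homothetic.
\end{lemma}
Proof. Let $L=\Pi K|E$, and take mixed volumes within $E$. Integrate (\ref{slice}) against $\frac1kS_L$, and apply first (\ref{mink}) and then the inequality $P(K_y)\geq\pi_k$. This gives
\begin{eqnarray*}
V_k(L)=\int_\Omega V(\Pi_EK_y,L)\,dy&\geq&V_k(L)^{\frac{k-1}k}\int_\Omega V_k(\Pi_EK_y)^{\frac1k}\,dy\\
&\geq&V_k(L)^{\frac{k-1}k}\,\pi_k^{\frac1k}\int_\Omega f^{k-1}\ ,
\end{eqnarray*}
which is the assertion. The sections depend continuously on $y$ in the relative interior of $\Omega$. Hence equality holds if and only if, for every such $y$, the body $K_y$ is extremal and $\Pi_EK_y$ is homothetic to $L$.
Extremal bodies are centrally symmetric, and by Aleksandrov's projection theorem \cite[Theorem 3.3.6]{G} such a body is determined by its projection body up to translation. So equality forces the sections to be pairwise homothetic.
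Conversely, if they are pairwise homothetic, then (\ref{slice}) shows that each $\Pi_EK_y$ is homothetic to $L$. $\Box$
\\
\\
Proof of Theorem \ref{thm-k}:\\
Use (\ref{berwald}) with $m=d-k$, $p=k-1$ and $q=k$. Since $\binom{d-1}{d-k}=\frac kd\binom dk$, it reads
\begin{equation}\label{ber2}
\left(\int_\Omega f^{k-1}\right)^k\geq\Big(\frac dk\Big)^k\binom dk^{-1}V(K)^{k-1}\,V_{d-k}(\Omega)\ .
\end{equation}
Together with Lemma \ref{lem-sections}, this proves the inequality. If $K$ is the convex hull of the unit balls of $E$ and $E^{\bot}$, then $K_y$ is a ball of radius $1-|y|$, and equality holds in both steps. $\Box$
\\
\\
Proof of Theorem \ref{thm-lower}:\\
Take $E=u^{\bot}$, where $u\in S^{d-1}$. Then $V_{d-1}(\Pi K|E)=h_{\Pi^2K}(u)$ and $V_1(K|E^{\bot})=h_{K-K}(u)$, and the constant in Theorem \ref{thm-k} equals $c_d$. This proves the inclusion.

Suppose that equality holds at $u$, and identify $\Omega$ with an interval $[a,b]$. By Lemma \ref{lem-sections},
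$$K_s=z(s)+f(s)B\ ,\quad a<s<b\ ,$$
where $z(s)\in E$ and $B\subseteq E$ is an origin-symmetric extremal body of volume 1. By the equality case of (\ref{berwald}), the region under the graph of $f$ is a triangle with base $[a,b]$. Let its apex lie over $s_0\in[a,b]$.
Since $K$ is convex, the function
$$s\mapsto h_{K_s}(v)=\langle z(s),v\rangle+f(s)h_B(v)$$
is concave for every $v\in E$. Applying this to $v$ and $-v$, we see that $z$ is affine on each of the intervals $(a,s_0)$ and $(s_0,b)$, because $f$ is affine there. One of these intervals may be empty. Over each non-empty one,
$f$ tends to zero at the outer endpoint, so the corresponding part of $K$ is a cone whose base is the section at $s_0$. This base is homothetic to $B$.

Conversely, for a body of the stated form, the sections parallel to $u^{\bot}$ are homothetic to the base and the region under the graph of $f$ is a triangle. Hence equality holds in Lemma \ref{lem-sections} and in (\ref{ber2}). $\Box$

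\begin{thebibliography}{99}
\footnotesize
\bibitem{Ber} L. Berwald, Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen, Acta Math. 79 (1947), 17--37.
\bibitem{Br1} N. S. Brannen, Volumes of projection bodies, Mathematika 43 (1996), 255--264.
\bibitem{Br2} N. S. Brannen, Three-dimensional projection bodies, Adv. Geom. 5 (2005), 1--13.
\bibitem{CFLXX} S. Chen, Y. Feng, Y. Li, D. Xi and L. Xu, Petty's conjectured projection inequality in dimension three, preprint, 2026.
\bibitem{DL} M. Deza and M. Laurent, Geometry of Cuts and Metrics, Springer, 1997.
\bibitem{Dj} D. \v Z. Djokovi\'c, Generalizations of Hlawka's inequality, Glasnik Mat.-Fiz. Astronom. Ser. II 18 (1963), 169--175.
\bibitem{Er} R. M. Erdahl, Zonotopes, dicings, and Voronoi's conjecture on parallelohedra, European J. Combin. 20 (1999), 527--549.
\bibitem{FHLX} Y. Feng, S. Hu, W. Liu and L. Xu, On the reverse projection inequality, arXiv:2610.13953.
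\bibitem{G} R. J. Gardner, Geometric Tomography, 2nd ed., Cambridge University Press, 2006.
\bibitem{GKV} A. Giannopoulos, A. Koldobsky and P. Valettas, Inequalities for the surface area of projections of convex bodies, arXiv:1601.05600.
\bibitem{He} M. Henk, Note on projection bodies of zonotopes with $n+1$ generators, 2025.
\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, A new affine invariant for polytopes and Schneider's projection problem, Trans. Amer. Math. Soc. 353 (2001), 1767--1779.
\bibitem{McM} P. McMullen, Space tiling zonotopes, Mathematika 22 (1975), 202--211.
\bibitem{MZ} G. Mikhalkin and I. Zharkov, Tropical curves, their Jacobians and theta functions, Contemp. Math. 465 (2008), 203--230.
\bibitem{NS} M. Novaga and L. Song, Asymptotic isoperimetry for parallelohedra, arXiv:2611.34898.
\bibitem{OA1} OpenAI, Petty's projection-volume conjecture in dimensions at least four, preprint, September 2026, \texttt{github.com/openai/math}.
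\bibitem{OA2} OpenAI, A product counterexample to the simplex maximum for projection-body volume, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Sa1} Ch. Saroglou, Volumes of projection bodies of some classes of convex bodies, Mathematika 57 (2011), 329--353.
\bibitem{Sa2} Ch. Saroglou, On the shape of a convex body with respect to its second projection body, Adv. in Appl. Math. 67 (2015), 55--74; arXiv:1409.4347 (numbering refers to the arXiv version).
\bibitem{Sch1} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, 2nd ed., Cambridge University Press, 2014.
\bibitem{Sch2} R. Schneider, Random hyperplanes meeting a convex body, Z. Wahrsch. Verw. Gebiete 61 (1982), 379--387.
\bibitem{W} W. Weil, \"Uber die Projektionenk\"orper konvexer Polytope, Arch. Math. 22 (1971), 664--672.
\end{thebibliography}

\end{document}
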